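\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mC}{\mathfrak{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{W^{1,\infty}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{\textsc{A short proof of the improved lifespan\\ for the ideal MHD in two space dimensions}}
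\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
Cobb and Fanelli proved that planar solutions of the quasi-homogeneous ideal MHD system exist for a long time if the magnetic field and the density variation are initially small. We give a short, self-contained proof, which reduces the theorem to one scalar differential inequality for the time integral of the Lipschitz norm.

The proof also gives a stronger statement. The lower bound contains two iterated logarithms instead of five (three for the classical ideal MHD), smallness is needed only in $L^\infty$, and the finite energy data may lie in any space $B^s_{\infty,r}$ with $s>1$.
}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q35 (primary); 76W05, 76B03 (secondary).}
\paragraph*{\small Keywords:}{\footnotesize ideal MHD; lifespan; Els\"asser variables; maximum principle.}

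\section{Introduction}

The subject of this note is the time of existence of the solutions to the \emph{quasi-homogeneous ideal MHD system} on $\R_+\times\R^2$:
\begin{equation}\label{eq:MHD}
\begin{cases}
\partial_tR+u\cdot\nabla R=0\\
\partial_tu+u\cdot\nabla u-b\cdot\nabla b+R\,\mC u+\nabla\pi=0\\
\partial_tb+u\cdot\nabla b-b\cdot\nabla u=0\\
\dv u=\dv b=0\,.
\end{cases}
\end{equation}
Here $u$ is the velocity, $b$ the magnetic field, $R$ the variation of the density, and $\mC$ a fixed real $2\times2$ matrix. The total pressure is $\pi=\Pi+|b|^2/2$, where $\Pi$ is the hydrodynamic pressure. The system was derived in \cite{CF-der}. It reduces to the classical ideal MHD when $R\equiv0$, and to the Euler equations when $b\equiv0$ as well.

\subsection{Earlier results}

Planar Euler flows are global, so one expects a long lifespan when $R_0$ and $b_0$ are small, even for a large velocity. Cobb and Fanelli \cite{CF} proved this for finite energy data in $B^2_{\infty,1}$. If $(R_0,b_0)$ has size $\eps$ in $B^1_{\infty,1}$, their lower bound is the fifth iterated logarithm of $1/\eps$, or the third one if $R\equiv0$. Like that of Danchin and Fanelli \cite{DF} for the density-dependent Euler equations, their proof rests on the transport estimate in $B^0_{\infty,1}$ of Vishik \cite{Vis} and Hmidi and Keraani \cite{HK}. It also needs a bilinear estimate in that space, and a bound for $b$ in $B^1_{\infty,1}$ which loses one derivative. This loss leads to coupled integral inequalities at two levels of regularity. For $R\equiv0$, the same authors \cite{CF-sym} later lowered the regularity of $b_0$, but not of $u_0$, to $B^1_{\infty,1}$, by a comparison with the Euler flow.

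A more elementary approach combines the maximum principle for the vorticity with the logarithmic inequality of Beale, Kato and Majda \cite{BKM}. It was used by Bae, Lopes Filho, Mazzucato and Nussenzveig Lopes \cite{BLMN} for the Boussinesq and density-dependent Euler equations, and then by Pan \cite{Pan}, whose work is the closest to ours. Pan treats \eqref{eq:MHD} on the torus, with $R\equiv0$ and $u_0,b_0\in W^{3,p}$, $p>2$, through a system of differential inequalities for the flow map and a bootstrap argument. Both papers obtain three logarithms, and neither recovers the theorem of \cite{CF}.

\subsection{Outline of the result and of its proof}

In H\"older spaces, our result reads as follows. The complete statement is Theorem \ref{th:main}.

\begin{thm}\label{th:intro}
Let $0<\gamma<1$. Consider data $(R_0,u_0,b_0)$ in a bounded subset of $C^{1,\gamma}$, with $u_0$ and $b_0$ divergence-free and bounded in $L^2$. If $\|(R_0,b_0)\|_{L^\infty}\le\eps$ and $\eps$ is small, the lifespan of the solution is at least $c\log\log(1/\eps)$, with $c>0$ independent of $\eps$.
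\end{thm}

We follow the second approach above, with two changes. First, we propagate the smallness of $b$ \emph{only in $L^\infty$}, where its equation loses no derivative. Second, we express every estimate in terms of the single function
\begin{equation}\label{eq:A}
A(t):=\int_0^t\Big(1+\|U(\tau)\|_{\Lip}\Big)\dd\tau\,,\qquad\text{where }U:=(R,u,b)\,.
\end{equation}
The higher norm of $U$ is at most $Ce^{CA}$, so frequencies above $2^N$, with $N\approx1+A$, are negligible. Below that threshold a derivative costs only a factor $e^{CA}$, so $\nabla R$ and $\nabla b$ inherit the smallness of $R$ and $b$. The vorticities of $u\pm b$ then remain of size $1+\eps e^{CA}$, and they bound each of the $N$ remaining dyadic blocks of $\nabla u$ and $\nabla b$. Altogether,
\begin{equation}\label{eq:ODE}
A'\le K\,(1+A)\,\big(1+\eps\,e^{KA}\big)\,.
\end{equation}
Hence $A$ grows at most exponentially until it is of order $\log(1/\eps)$, which takes a time of order $\log\log(1/\eps)$. The exponential of the integral of a higher norm, which occurs in \cite{CF,BLMN,Pan}, never appears.

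The use of the Els\"asser vorticities for this problem, and the cancellation in Subsection \ref{ss:bil}, come from \cite{CF}; we derive the latter again. Lemma \ref{l:split} is the usual frequency splitting behind interpolation and logarithmic inequalities, and Sections \ref{s:tools}--\ref{s:WP} are classical in nature (see \cite{BCD,MB}). We include them so that no result of \cite{CF} is needed, not even local existence. Apart from basic analysis, we quote only the inequalities of Bernstein and Moser.

\subsubsection*{Plan of the note}
Section \ref{s:results} states the theorem and deduces the one of \cite{CF}. Sections \ref{s:tools}, \ref{s:els} and \ref{s:WP} contain the tools, the Els\"asser form of the system and the local theory. Section \ref{s:life} proves \eqref{eq:ODE} and the theorem.

\section{Statement of the results}\label{s:results}

Fix $s>1$ and $r\in[1,\infty]$, and write $B^\sigma$ for the Besov space $B^\sigma_{\infty,r}(\R^2)$. Let $\X=\X^s_r$ be the space of triplets $U=(R,u,b)$ with $\dv u=\dv b=0$ and
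\[
\|U\|_\X:=\|U\|_{B^s}+\|(u,b)\|_{L^2}<\infty\,.
\]
No decay is required of $R$. Constants depend only on $s$, $r$ and $\mC$, unless otherwise indicated.

\begin{defi}\label{d:sol}
A \emph{solution in $\X$ on $[0,T]$} is a distributional solution of \eqref{eq:MHD} such that
\[
U\in C([0,T];\X)\cap C^1([0,T];B^{s-1})\,,\quad (u,b)\in C^1([0,T];L^2)\,,\quad\nabla\pi\in C([0,T];L^2\cap B^s)\,.
\]
If $r=\infty$, continuity in the Besov spaces is meant in the weak-$*$ sense. The \emph{lifespan} is the supremum of the times $T$ for which such a solution exists.
\end{defi}

This is the class of \cite[Theorem 2.1]{CF}.\footnote{There the regularity of the pressure is stated for $\nabla\Pi$. We state it for $\nabla\pi$, because the difference $\nabla|b|^2/2$ has one derivative less. This has no bearing on the lifespan.}

\begin{thm}\label{th:main}
There is a constant $c>0$ with the following property. Let $M,\eps>0$, and let $U_0=(R_0,u_0,b_0)\in\X$ satisfy $\|U_0\|_\X\le M$ and $\|(R_0,b_0)\|_{L^\infty}\le\eps$. Then \eqref{eq:MHD} has a unique solution in $\X$ with datum $U_0$ on $[0,T]$, where
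\begin{equation}\label{eq:T}
T=\frac cM\,\log\Big(1+c\,\log\Big(1+\frac M\eps\Big)\Big)\,.
\end{equation}
\end{thm}

For $k\ge1$ and $0<\gamma<1$ we have $C^{k,\gamma}=B^{k+\gamma}_{\infty,\infty}$. So $k=1$ gives Theorem \ref{th:intro}, and $k=2$ gives \cite[Theorem 1.1]{CF}, since bounded integrable fields belong to $L^2$. The quantitative form of the theorem of Cobb and Fanelli, \cite[Theorem 2.6 and Remark 2.7]{CF}, consists of the cases $n=5,4,3$ of the next statement.

\begin{cor}\label{c:CF}
There is $C>0$, depending only on $\mC$, such that the following holds. Let $U_0\in\X^2_1$ and
\[
M:=\|R_0\|_{B^2_{\infty,1}}+\|(u_0,b_0)\|_{L^2\cap B^2_{\infty,1}}\,,\qquad
\rho:=\frac{\|(u_0,b_0)\|_{L^2\cap B^1_{\infty,1}}}{\|(R_0,b_0)\|_{B^1_{\infty,1}}}\,.
\]
Then for every $n\ge2$ the lifespan is at least $C\,M^{-1}\ell^{\circ n}(\rho)$, where $\ell^{\circ n}$ is the $n$-th iterate of $\ell(z)=\log(1+Cz)$.
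\end{cor}

\begin{proof}
If $R_0=b_0=0$, let $\eps\to0$ in \eqref{eq:T}: the solution is global. Otherwise take $\eps=\|(R_0,b_0)\|_{L^\infty}$. The embeddings $B^2_{\infty,1}\hookrightarrow B^1_{\infty,1}\hookrightarrow L^\infty$ give $\rho\le C_1M/\eps$. With $C=\min\{1,c,1/C_1\}$, the time \eqref{eq:T} is at least $CM^{-1}\ell^{\circ2}(\rho)$. Since $\ell(z)\le z$, further iterations only decrease this bound.
\end{proof}

\section{Tools}\label{s:tools}

\subsection{Littlewood--Paley decomposition}

Let $\chi$ be a smooth radial function, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Set $S_j=\chi(2^{-j}D)$ for $j\ge0$, $S_j=0$ for $j<0$, and $\Delta_j=S_{j+1}-S_j$. These convolution operators are bounded on $L^2$ and $L^\infty$, uniformly in $j$. The Besov norm is
\[
\|f\|_{B^\sigma}=\big\|\big(2^{j\sigma}\|\Delta_jf\|_{L^\infty}\big)_{j\ge-1}\big\|_{\ell^r}\,.
\]
We use Bernstein's inequalities \cite[Lemmas 2.1 and 2.2]{BCD} in the following form. For $j\ge0$,
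\begin{equation}\label{eq:B1}
\|S_jf\|_{\Lip}\le C\,2^j\|f\|_{L^\infty}\,,\qquad\|S_0f\|_{\Lip}\le C\|f\|_{L^2}\,,
\end{equation}
and, if $m$ is smooth away from the origin and homogeneous of degree $k$,
\begin{equation}\label{eq:B2}
\|m(D)\Delta_jf\|_{L^\infty}\le C_m\,2^{jk}\|\Delta_jf\|_{L^\infty}\,.
\end{equation}
In particular, $\nabla$ maps $B^s$ into $B^{s-1}$, and $W^{k,\infty}\hookrightarrow B^s\hookrightarrow\Lip$ for integers $k>s$. We write $\curl v=\partial_1v_2-\partial_2v_1$.

\begin{lemma}\label{l:split}
For every integer $N\ge0$, every $f\in B^s$ and every divergence-free $v\in L^2\cap\Lip$,
\begin{align}
\|f-S_Nf\|_{\Lip}&\le C\,2^{-N(s-1)}\|f\|_{B^s}\,,\label{eq:high}\\
\|S_Nv\|_{\Lip}&\le C\big(\|v\|_{L^2}+N\|\curl v\|_{L^\infty}\big)\,.\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:high}, sum the bounds $\|\Delta_jf\|_{\Lip}\le C2^{-j(s-1)}\|f\|_{B^s}$ over $j\ge N$. For \eqref{eq:low}, write $S_N=S_0+\sum_{0\le j<N}\Delta_j$. The first term is handled by \eqref{eq:B1}. Since $\Delta v=(-\partial_2,\partial_1)\curl v$, inequality \eqref{eq:B2} gives $\|\Delta_jv\|_{\Lip}\le C\|\curl v\|_{L^\infty}$ for $j\ge0$.
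\end{proof}

\subsection{Products, commutators and transport}

The following estimates are standard \cite[Chapter 2]{BCD}. In the form we need, they have a direct proof.

\begin{lemma}\label{l:tame}
Let $\sigma>0$ and $\Gamma_j(v,f):=v\cdot\nabla\Delta_jf-\Delta_j(v\cdot\nabla f)$, where $\dv v=0$. Then
\begin{align}
\|fg\|_{B^\sigma}&\le C_\sigma\big(\|f\|_{L^\infty}\|g\|_{B^\sigma}+\|g\|_{L^\infty}\|f\|_{B^\sigma}\big)\,,\label{eq:prod}\\
\big\|\big(2^{j\sigma}\|\Gamma_j(v,f)\|_{L^\infty}\big)_j\big\|_{\ell^r}&\le C_\sigma\big(\|\nabla v\|_{L^\infty}\|f\|_{B^\sigma}+\|\nabla f\|_{L^\infty}\|v\|_{B^\sigma}\big)\,.\label{eq:comm}
\end{align}
\end{lemma}

\begin{proof}
Given $j$, split each function as $f=f_\flat+f_\sharp$, with $f_\flat=S_{j-3}f$. We have $\|f_\sharp\|_{L^\infty}\le\sum_{k\ge j-3}\|\Delta_kf\|_{L^\infty}$. As $\sigma>0$, Young's inequality for sequences shows that the $\ell^r$ norm of $(2^{j\sigma}\|f_\sharp\|_{L^\infty})_j$ is at most $C_\sigma\|f\|_{B^\sigma}$.

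By the supports of the Fourier transforms, $\Delta_j(f_\flat g_\flat)=0$ and $\Gamma_j(v_\flat,f_\flat)=0$. Thus $\Delta_j(fg)=\Delta_j(fg_\sharp+f_\sharp g_\flat)$, which gives \eqref{eq:prod}. Likewise, $\Gamma_j(v,f)=\Gamma_j(v_\sharp,f_\flat)+\Gamma_j(v,f_\sharp)$. The first term is bounded by $C\|v_\sharp\|_{L^\infty}\|\nabla f\|_{L^\infty}$. If $h_j$ is the kernel of $\Delta_j$, the condition $\dv v=0$ gives
\[
\Gamma_j(v,f_\sharp)(x)=\int\nabla h_j(x-y)\cdot\big(v(x)-v(y)\big)\,f_\sharp(y)\dd y\,.
\]
By scaling, $\int|y|\,|\nabla h_j(y)|\dd y\le C$. So the second term is bounded by $C\|\nabla v\|_{L^\infty}\|f_\sharp\|_{L^\infty}$, and \eqref{eq:comm} follows.
\end{proof}

We also use Moser's inequality \cite[Chapter 13, Proposition 3.6]{Tay}: for $|\mu|+|\nu|\le k$,
\begin{equation}\label{eq:Moser}
\|\partial^\mu f\,\partial^\nu g\|_{L^2}\le C_k\big(\|f\|_{L^\infty}\|g\|_{H^k}+\|g\|_{L^\infty}\|f\|_{H^k}\big)\,.
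\end{equation}
Finally, if $v$ is Lipschitz and $f$ is a $C^1$ solution of $(\partial_t+v\cdot\nabla)f=g$, integration along the flow of $v$ gives the maximum principle
\begin{equation}\label{eq:max}
\|f(t)\|_{L^\infty}\le\|f(0)\|_{L^\infty}+\int_0^t\|g\|_{L^\infty}\dd\tau\,.
\end{equation}

\section{The system in Els\"asser variables}\label{s:els}

Set $\alpha=u+b$ and $\beta=u-b$. The sum and the difference of the second and third equations of \eqref{eq:MHD} read
\begin{equation}\label{eq:Els}
(\partial_t+\beta\cdot\nabla)\alpha=F\,,\qquad(\partial_t+\alpha\cdot\nabla)\beta=F\,,\qquad\text{where }F:=-R\,\mC u-\nabla\pi\,.
\end{equation}
We only ever pass from \eqref{eq:MHD} to \eqref{eq:Els}, so the equivalence of the two systems is not needed.

Let $\PP$ be the orthogonal projector of $L^2$ onto divergence-free fields, so that $\Id-\PP=\nabla\Delta^{-1}\dv$. When all the terms of \eqref{eq:Els} lie in $L^2$, we get
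\begin{equation}\label{eq:pi}
\nabla\pi=-(\Id-\PP)G\,,\qquad G:=\beta\cdot\nabla\alpha+R\,\mC u\,,\qquad\dv G=\sum_{i,k}\partial_i\beta_k\,\partial_k\alpha_i+\dv(R\,\mC u)\,.
\end{equation}

\begin{lemma}\label{l:F}
Formula \eqref{eq:pi} defines a continuous map $U\mapsto\nabla\pi$ from $\X$ to $L^2\cap B^s$, and
\[
\|\nabla\pi\|_{L^2\cap B^s}+\|F\|_{L^2\cap B^s}\le C\,\|U\|_{\Lip}\|U\|_\X\,.
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:B1} for the block $j=-1$ and \eqref{eq:B2} for the others. This gives
\[
\|(\Id-\PP)G\|_{L^2\cap B^s}\le C\big(\|G\|_{L^2}+\|\dv G\|_{B^{s-1}}\big)\,.
\]
By H\"older's inequality, and by \eqref{eq:prod} with $\sigma=s-1$ and $\sigma=s$, both the right-hand side and $\|R\,\mC u\|_{L^2\cap B^s}$ are at most $C\|U\|_{\Lip}\|U\|_\X$. Continuity follows from the same bilinear bounds.
\end{proof}

\section{Well-posedness}\label{s:WP}

For $U=(R,u,b)$ and $W=(\varrho,v,w)$, set
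\[
\cD_UW:=\big(u\cdot\nabla\varrho\,,\ u\cdot\nabla v-b\cdot\nabla w\,,\ u\cdot\nabla w-b\cdot\nabla v\big)\,.
\]
System \eqref{eq:MHD} reads $\partial_tU+\cD_UU+(0,R\,\mC u+\nabla\pi,0)=0$. If $u,b\in L^2$ are divergence-free and $W\in L^2\cap\Lip$, then
\begin{equation}\label{eq:skew}
\int\cD_UW\cdot W\dd x=\int\dv\Big(\tfrac12|W|^2\,u-(v\cdot w)\,b\Big)\dd x=0\,,
\end{equation}
because the field in parentheses and its divergence are both integrable.

\subsection{Uniqueness}

\begin{prop}\label{p:uniq}
For a given datum, \eqref{eq:MHD} has at most one solution with $U\in L^\infty(0,T;\Lip)$ and $(u,b)\in C^1([0,T];L^2)$.
\end{prop}

\begin{proof}
For such a solution, the equations show that $\nabla\pi$ and $\partial_tR=-u\cdot\nabla R$ are bounded in $L^2$. So the difference $W=U-\tilde U$ of two solutions is Lipschitz in time with values in $L^2$, and $W(0)=0$. It satisfies
\[
\partial_tW+\cD_UW+\big(0,\nabla(\pi-\tilde\pi),0\big)=-\cD_W\tilde U-\big(0,R\,\mC u-\tilde R\,\mC\tilde u,0\big)\,.
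\]
The $L^2$ norm of the right-hand side is at most $C\|(U,\tilde U)\|_{\Lip}\|W\|_{L^2}$. Take the scalar product with $W$. The pressure drops out, and \eqref{eq:skew} and Gr\"onwall's lemma give $W=0$.
\end{proof}

\subsection{Existence of smooth solutions}

We call a solution \emph{smooth} if it is $C^1$ in time with values in $H^m$ for every $m$.

\begin{prop}\label{p:smooth}
Let $U_0\in\bigcap_mH^m$, with $u_0$ and $b_0$ divergence-free. Then \eqref{eq:MHD} has a smooth solution on a maximal interval $[0,T^*[$, with $T^*>0$. If $T^*<\infty$, the function $A$ of \eqref{eq:A} is unbounded on $[0,T^*[$.
\end{prop}

\begin{proof}
We use Friedrichs' method. Let $\mathcal P=\mathrm{diag}(\Id,\PP,\PP)$ and $J_n=\mathbf 1_{\{|\xi|\le n\}}(D)\,\mathcal P$. Both are orthogonal projectors which commute with derivatives. The problem
\[
\partial_tU_n=-J_n\big(\cD_{U_n}U_n+(0,R_n\mC u_n,0)\big)\,,\qquad U_n(0)=J_nU_0\,,
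\]
is an ordinary differential equation in $J_nL^2$, with a continuous quadratic right-hand side. Apply $\partial^\kappa$, $|\kappa|\le m$, and take the scalar product with $\partial^\kappa U_n$. The term containing $\cD_{U_n}\partial^\kappa U_n$ vanishes by \eqref{eq:skew}. The others are bounded by \eqref{eq:Moser}, applied to two components of $\nabla U_n$ with $k=m-1$, or to $R_n$ and $u_n$ with $k=m$. Hence
\begin{equation}\label{eq:Hm}
\frac{\mathrm d}{\mathrm dt}\|U_n\|_{H^m}^2\le C_m\|U_n\|_{\Lip}\|U_n\|^2_{H^m}\,.
\end{equation}
Since $H^3\hookrightarrow\Lip$, the $U_n$ exist and are bounded in $H^3$ up to the time $c/(1+\|U_0\|_{H^3})$. On that interval, $U_n$ and $\partial_tU_n$ are then bounded in every $H^m$.

By Ascoli's theorem, a subsequence converges locally uniformly, together with its space derivatives. The quadratic terms converge weakly in $L^2$, so the limit $U$ solves the equation with $\mathcal P$ in place of $J_n$. It is Lipschitz in time with values in every $H^m$, hence smooth. The field $u\cdot\nabla b-b\cdot\nabla u$ is divergence-free, so $\PP$ leaves it unchanged, and $U$ solves \eqref{eq:MHD}.

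By uniqueness, there is a maximal smooth solution, and it satisfies \eqref{eq:Hm} too. If $T^*<\infty$ and $A$ were bounded, $\|U\|_{H^3}$ would be bounded. Restarting at a time close to $T^*$ would then extend $U$ beyond $T^*$.
\end{proof}

\subsection{\textsl{A priori} estimates}

Define
\[
\cH(t):=\Big\|\Big(2^{js}\sup_{0\le\tau\le t}\|\Delta_jU(\tau)\|_{L^\infty}\Big)_j\Big\|_{\ell^r}+\sup_{0\le\tau\le t}\|(u,b)(\tau)\|_{L^2}\,,
\]
so that $\|U(t)\|_\X\le\cH(t)$. The supremum is taken inside the $\ell^r$ norm only to obtain continuity in time later on.

\begin{prop}\label{p:H}
Every smooth solution satisfies $\cH(t)\le C\,\|U_0\|_\X\,e^{CA(t)}$.
\end{prop}

\begin{proof}
By \eqref{eq:skew}, we have $\frac12\frac{\mathrm d}{\mathrm dt}\|(u,b)\|_{L^2}^2=-\int R\,\mC u\cdot u\dd x$, whence
\begin{equation}\label{eq:energy}
\|(u,b)(t)\|_{L^2}\le\|(u_0,b_0)\|_{L^2}+C\int_0^t\|R\|_{L^\infty}\|(u,b)\|_{L^2}\dd\tau\,.
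\end{equation}
Let $(f,v,g)$ be any of $(R,u,0)$, $(\alpha,\beta,F)$ and $(\beta,\alpha,F)$. Then $(\partial_t+v\cdot\nabla)\Delta_jf=\Delta_jg+\Gamma_j(v,f)$, and \eqref{eq:max} gives
\[
\sup_{0\le\tau\le t}\|\Delta_jf(\tau)\|_{L^\infty}\le\|\Delta_jf(0)\|_{L^\infty}+\int_0^t\big(\|\Delta_jg\|_{L^\infty}+\|\Gamma_j(v,f)\|_{L^\infty}\big)\dd\tau\,.
\]
Multiply by $2^{js}$, take the $\ell^r$ norm, and use Lemma \ref{l:F} and \eqref{eq:comm}. Together with \eqref{eq:energy}, this yields $\cH(t)\le C\|U_0\|_\X+C\int_0^tA'\,\cH\dd\tau$. We conclude by Gr\"onwall's lemma.
\end{proof}

\section{The lifespan in two dimensions}\label{s:life}

\subsection{The bilinear term in the vorticity equations}\label{ss:bil}

For two planar vector fields, $\curl(v\cdot\nabla w)=v\cdot\nabla\curl w+\cL(v,w)$, where
\[
\cL(v,w):=\sum_{k=1}^2\big(\partial_1v_k\,\partial_kw_2-\partial_2v_k\,\partial_kw_1\big)\,.
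\]
Expanding the sum gives $\cL(v,v)=\dv v\,\curl v$, which vanishes for $v=\alpha$ and $v=\beta$. Since $\alpha-\beta=2b$, we get $\cL(\beta,\alpha)=2\cL(\beta,b)$ and $\cL(\alpha,\beta)=-2\cL(\alpha,b)$. By \eqref{eq:Els}, the vorticities $X=\curl\alpha$ and $Y=\curl\beta$ of a smooth solution therefore satisfy
\[
(\partial_t+\beta\cdot\nabla)X=-2\cL(\beta,b)-\curl(R\,\mC u)\,,\qquad
(\partial_t+\alpha\cdot\nabla)Y=2\cL(\alpha,b)-\curl(R\,\mC u)\,.
\]
Each term on the right contains a factor $\nabla b$, $R$ or $\nabla R$. So \eqref{eq:max} gives
\begin{equation}\label{eq:vort}
\|(X,Y)(t)\|_{L^\infty}\le C\|U_0\|_{\Lip}+C\int_0^t\|(R,b)\|_{\Lip}\,A'\dd\tau\,.
\end{equation}

\subsection{The differential inequality}

\begin{prop}\label{p:key}
There is a constant $K\ge1$ with the following property. Let $U$ be a maximal smooth solution with $\|U_0\|_\X\le1$ and $\|(R_0,b_0)\|_{L^\infty}\le\eps$, where $0<\eps\le1$. Set
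\[
A_\eps:=\frac1K\log\Big(1+\frac1\eps\Big)\,,\qquad T_\eps:=\frac1{3K}\log(1+A_\eps)\,.
\]
Then $T^*>T_\eps$ and $A(T_\eps)\le A_\eps$.
\end{prop}

\begin{proof}
Below, $C\ge1$ does not depend on $U$, $\eps$ or $t$.

\medskip\noindent\textbf{Step 1: choice of the frequency threshold.}
By Proposition \ref{p:H}, $\|U\|_\X\le Ce^{CA}$. At each time let $N=\lceil\Lambda(1+A)\rceil$, where $\Lambda$ is a constant. If $\Lambda$ is large enough, \eqref{eq:high} gives
\begin{equation}\label{eq:N}
\|U-S_NU\|_{\Lip}\le e^{-A}\,,\qquad\text{while}\qquad N\le C(1+A)\quad\text{and}\quad2^N\le Ce^{CA}\,.
\end{equation}

\medskip\noindent\textbf{Step 2: the small quantities.}
Apply \eqref{eq:max} to $(\partial_t+u\cdot\nabla)R=0$ and to $(\partial_t+u\cdot\nabla)b=b\cdot\nabla u$. With Gr\"onwall's lemma, we get $\|R\|_{L^\infty}\le\eps$ and $\|b\|_{L^\infty}\le\eps e^{CA}$. Then \eqref{eq:B1} and \eqref{eq:N} give
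\begin{equation}\label{eq:small}
\|(R,b)\|_{\Lip}\le C\,2^N\|(R,b)\|_{L^\infty}+e^{-A}\le C\eps\,e^{CA}+e^{-A}\,.
\end{equation}
Insert \eqref{eq:small} in \eqref{eq:vort}. In \eqref{eq:energy}, use $\|R\|_{L^\infty}\|(u,b)\|_{L^2}\le C\eps e^{CA}$ and $A'\ge1$. We obtain
\begin{equation}\label{eq:Omega}
\|(u,b)\|_{L^2}+\|(X,Y)\|_{L^\infty}\le C+C\int_0^t\big(\eps\,e^{CA}+e^{-A}\big)A'\dd\tau\le C\big(1+\eps\,e^{CA}\big)\,.
\end{equation}

\medskip\noindent\textbf{Step 3: closing the estimate.}
We bound $R$ by \eqref{eq:small}, the high frequencies of $(u,b)$ by \eqref{eq:N}, and its low frequencies by \eqref{eq:low} and \eqref{eq:Omega}. This gives
\[
A'=1+\|U\|_{\Lip}\le C\,(1+N)\big(1+\eps\,e^{CA}\big)\le K\,(1+A)\big(1+\eps\,e^{KA}\big)
\]
for some constant $K\ge1$, which is \eqref{eq:ODE}.

As long as $A\le A_\eps$, we have $\eps e^{KA}\le1+\eps\le2$. Hence $A'\le3K(1+A)$, and so $1+A(t)\le e^{3Kt}$. Thus the increasing function $A$ cannot reach $A_\eps$ before the time $T_\eps$. By Proposition \ref{p:smooth}, $T^*>T_\eps$, and the proposition follows.
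\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Uniqueness is contained in Proposition \ref{p:uniq}. For existence, we apply Proposition \ref{p:key} to regularised data and pass to the limit.

\paragraph{Approximation and scaling.}
For $n\ge1$, let $U_0^n=\big(\chi(\cdot/n)\,S_nR_0\,,\,S_nu_0\,,\,S_nb_0\big)$. These data belong to every $H^m$ and converge locally uniformly to $U_0$. The functions $\chi(\cdot/n)$ are bounded in every $W^{k,\infty}$, hence in $B^s$. By \eqref{eq:prod} and $B^s\hookrightarrow L^\infty$, there is a constant $C_0\ge1$ such that
\[
\|U^n_0\|_\X\le C_0M\,,\qquad\|(R_0^n,b_0^n)\|_{L^\infty}\le C_0\min\{\eps,M\}\,.
\]
Let $U^n$ be the corresponding maximal smooth solutions.

System \eqref{eq:MHD} is invariant under the change $U\mapsto\lambda U(\lambda t,x)$, $\pi\mapsto\lambda^2\pi(\lambda t,x)$. For $\lambda=1/(C_0M)$, the rescaled solutions satisfy the assumptions of Proposition \ref{p:key}, with $\eta=\min\{\eps/M,1\}$ in place of $\eps$. Hence all the $U^n$ exist on $[0,\lambda T_\eta]$. This interval contains $[0,T]$, where $T$ is given by \eqref{eq:T} with $c=1/(3KC_0)$. By Propositions \ref{p:key} and \ref{p:H}, the corresponding quantities $\cH^n(T)$ are bounded independently of $n$.

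\paragraph{Convergence.}
By Lemma \ref{l:F} and the equations, $\nabla\pi^n$ and $\partial_tU^n$ are bounded in $L^\infty(0,T;L^2\cap L^\infty)$. So the $U^n$ are bounded in $\Lip([0,T]\times\R^2)$. Along a subsequence, $U^n\to U$ locally uniformly, while $\nabla U^n$ converges weakly-$*$ in $L^\infty$ and $\nabla\pi^n$ converges weakly-$*$ in $L^\infty(0,T;L^2)$ to a gradient. Therefore $U$ solves \eqref{eq:MHD} with datum $U_0$, and $U-U_0$ is Lipschitz in time with values in $L^2\cap L^\infty$. By dominated convergence, $\Delta_jU^n\to\Delta_jU$ pointwise, so Fatou's lemma gives $\cH(T)<\infty$ for $U$.

\paragraph{Regularity in time.}
Each $S_NU$ is continuous in time with values in $B^s$. By \eqref{eq:high}, $S_NU\to U$ in $\Lip$ uniformly in time, so $U\in C([0,T];\Lip)$. The quadratic terms of \eqref{eq:MHD} are then continuous with values in $L^2$. By \eqref{eq:pi}, so is $\nabla\pi$, and hence so is $\partial_tU$.

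If $r<\infty$, the bound $\cH(T)<\infty$ implies that $S_NU\to U$ in $B^s$ uniformly in time. Thus $U\in C([0,T];\X)$. Lemma \ref{l:F} gives $\nabla\pi\in C([0,T];L^2\cap B^s)$, and the equations and \eqref{eq:prod} give $\partial_tU\in C([0,T];B^{s-1})$. If $r=\infty$, the same estimates show that $U$, $\nabla\pi$ and $\partial_tU$ are bounded in the respective Besov spaces. Being continuous with values in distributions, they are weakly-$*$ continuous in those spaces. In both cases, $U$ is a solution in the sense of Definition \ref{d:sol}. \qed

\begin{rmk}
The function $A$ does not depend on $(s,r)$. If $U_0$ also belongs to another space $\X^{s'}_{r'}$ with $s'>1$, we may apply Proposition \ref{p:H} with those indices to the same approximate solutions. Hence this regularity persists on the whole interval $[0,T]$.
\end{rmk}

\end{document}
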